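# Sharp Bounds for Synchronized Chaos under Nonreciprocal Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study synchronized chaos in coupled maps and coupled ordinary differential equations in which each directed link has its own time-dependent coupling matrix. We prove two theorems that guarantee stability through a bound on each link separately. When the individual system has dimension $M\ge3$, nonreciprocity reduces the tolerable coupling mismatch by a factor equal to the mean distance between two points on the unit sphere of $\mathbb R^M$, and this factor is optimal. For scalar couplings of maps we locate the corresponding factor between $1.081$ and $1.119$. The Rangarajan–Ding bounds for constant symmetric couplings are contained as special cases.

## I. Introduction

Synchronized chaos [1] is used in communication [2] and occurs in laser arrays [3] and neural networks [4]. Since the links of a real network are imperfect, one needs to know how far each may depart from its intended value before synchrony is lost. The master stability function [5] answers this through the spectrum of the whole network, provided all links act through the same inner coupling. Rangarajan and Ding [6] gave conditions on the individual links, assumed constant, scalar and symmetric: $|a_{ij}-1|<e^{-h_{max}}$ for maps, and $b_{ij}>h_{max}/L$ for $L$ ordinary differential equations (ODEs). Asymmetric scalar couplings were later treated by Gershgorin discs [7], other eigenvalue inclusions [8] and connection graphs [9], and time-dependent ones by Hajnal diameters [10,11]. Less is known when each link carries its own matrix. Tuna [12] asked whether symmetry can then be dropped, and showed by an example that in general it cannot. Recent work gives sufficient conditions based on in-degree dominance [13] or on matrix phases and asymmetry ratios [14]; the latter authors note that their local estimates are typically conservative.

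Here we determine the exact cost of dropping symmetry for all-to-all networks in every dimension $M\ge3$. It is a factor $\kappa$ by which the allowed mismatch shrinks. For this problem a diameter estimate gives $\kappa=2$, and a Cauchy–Schwarz estimate of the kind used in [14] gives $\kappa=\sqrt2$. The optimal value is the mean chord length of the unit sphere, which is $4/3$ for $M=3$. The main step is a sharp inequality for mean distances, related to a theorem of Buja, Logan, Reeds and Shepp [15]. We state one theorem for maps and one for ODEs.

## II. Stability Results

We consider $L$ coupled maps,

$$x^i(n+1)=f(x^i(n))+\frac1L\sum_{j\ne i}A_{ij}(n)\left[f(x^j(n))-f(x^i(n))\right],\tag{1}$$

and $L$ coupled ODEs,

$$\dot x^i=f(x^i)+\sum_{j\ne i}B_{ij}(t)\,(x^j-x^i).\tag{2}$$

Here $x^i\in\mathbb R^M$, and $A_{ij},B_{ij}$ are real $M\times M$ matrices with arbitrary (measurable) time dependence. The coupling is *scalar* if these matrices are multiples of the identity $I$. It is *reciprocal* if $A_{ij}=A_{ji}$ or $B_{ij}=B_{ji}$, respectively. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

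Fix a synchronized orbit along which the Jacobian $J$ of $f$ is bounded, and let $h_{max}$ be the largest Lyapunov exponent of the individual system. Let $\mu_{max}$ be the largest transverse exponent, that is, the growth rate of the linearized evolution modulo synchronized perturbations. As in [6], the orbit is called stable if $\mu_{max}<0$. Let $\chi\ge h_{max}$ be the time average of $\ln\|J\|$ for maps, and of the largest eigenvalue of $(J+J^T)/2$ for ODEs. Rates and time averages are upper limits.

The mean distance between two independent uniform points on the unit sphere of $\mathbb R^M$ is

$$c_M=\frac{2^{M-1}\,\Gamma(M/2)^2}{\sqrt\pi\;\Gamma(M-\frac12)}.\tag{3}$$

Thus $c_2=4/\pi$, $c_3=4/3$, $c_4=64/(15\pi)$, and $c_M\to\sqrt2$. Since $c_{M+2}/c_M=M^2/(M^2-\frac14)$, we have $4/3\le c_M<\sqrt2$ for $M\ge3$.

**Theorem 1.** In Eq. (1) let $\|A_{ij}(n)-aI\|\le r$ for all $i\ne j$ and all $n$, with $r>0$. Then

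$$\mu_{max}\le h+\ln\left(|1-a|+\kappa r\right),\tag{4}$$

where $h=h_{max}$ for scalar coupling, $h=\chi$ otherwise, and

- (a) $\kappa=c_M$ for arbitrary coupling if $M\ge3$, and $\kappa=4/3$ if $M=2$;
- (b) $\kappa=\sqrt5/2$ for scalar coupling;
- (c) $\kappa=1$ for reciprocal coupling.

For $M\ge2$ and any $a$, $r$ and $h>0$, Eq. (4) fails for every $\kappa<c_M$, for some chaotic $f$ with $\chi=h_{max}=h$ and some constant couplings. So (a) is optimal for $M\ge3$. In (b), for $a=1$, every $f$ and every $L\ge5$, the constant cannot be lowered below

$$\kappa_L=\frac{2+\sqrt{L^2-2L-4}}{L}>1.\tag{5}$$

**Theorem 2.** In Eq. (2) let $M\ge3$ and $\|B_{ij}(t)-bI\|\le r$ for all $i\ne j$ and all $t$, with $b,r>0$. Then

$$\mu_{max}\le h-L\,(b-c_Mr),\tag{6}$$

with $h$ as in Theorem 1. For reciprocal coupling, in any dimension, $c_M$ may be replaced by $1$. If $b<c_Mr$, then for every $f$ there are arbitrarily large networks with constant couplings obeying the hypothesis for which $\mu_{max}>0$.

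For $a=1$ and $M\ge3$, Theorem 1 gives the stability condition

$$\|A_{ij}(n)-I\|\le r<e^{-\chi}/c_M .$$

The two theorems of [6] are the constant, scalar, reciprocal cases, with $a=1$ and $b-r=\min b_{ij}$.

We first prove Theorem 1. Write $A_{ij}=aI-rR_{ij}$ with $\|R_{ij}\|\le1$. For $z=(z^1,\dots,z^L)$ put

$$(Gz)^i=\frac1L\sum_{j\ne i}R_{ij}(z^i-z^j),\qquad T_i(z)=\frac1L\sum_j|z^i-z^j| ,$$

so that $|(Gz)^i|\le T_i(z)$. Let $\equiv$ denote equality up to a vector common to all nodes. The linearization of Eq. (1) is

$$z(n+1)\equiv\left[1-a+rG(n)\right]J(n)\,z(n),\tag{7}$$

where $J$ acts on each node separately. We need a seminorm, vanishing exactly on synchronized states, in which $G$ has norm at most $\kappa$.

For reciprocal coupling, $(\sum_i|z^i-\bar z|^2)^{1/2}$ will do, where $\bar z$ is the mean over nodes. Indeed,

$$\sum_i y^i\cdot(Gz)^i=\frac1L\sum_{i<j}(y^i-y^j)\cdot R_{ij}(z^i-z^j),\qquad \frac1L\sum_{i<j}|z^i-z^j|^2=\sum_i|z^i-\bar z|^2 ,$$

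and the Cauchy–Schwarz inequality gives $\kappa=1$.

Without reciprocity we use a different seminorm. For $m\in\mathbb R^L$ let $q(m)=[(Em)^2+2\operatorname{Var}m]^{1/2}$, with mean and variance taken over the nodes. This is a norm on $\mathbb R^L$. Define

$$N(z)=\inf\left\{q(m):\ \text{for some }p\in\mathbb R^M,\ m_i\ge|z^i-p|\text{ for all }i\right\}.\tag{8}$$

Admissible pairs $(m,p)$ can be added and scaled, so $N$ is a seminorm. Since $q(m)^2\ge Em^2$, it vanishes exactly on synchronized states. Replacing $(m,p)$ by $(\|J\|m,Jp)$ shows that $N(Jz)\le\|J\|N(z)$. The bound on $G$ comes from the following inequality.

**Lemma.** Let $X,Y$ be independent, identically distributed vectors taking finitely many values in $\mathbb R^M$, and let $T(x)=E|x-Y|$. Then

$$[E\,T(X)]^2+2\operatorname{Var}T(X)\le\kappa^2\left\{[E|X|]^2+2\operatorname{Var}|X|\right\},\tag{9}$$

with $\kappa=c_M$ if $M\ge3$ and $\kappa=\sqrt5/2$ if $M=1$.

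The case $M=2$ holds with $\kappa=4/3$, by embedding in $\mathbb R^3$.

Assume the Lemma, and let $(m,p)$ be admissible for $z$. Each $z^i-p$ is a convex combination of two vectors of length exactly $m_i$. Hence $z-p$ is a convex combination of configurations $y$ with $|y^i|=m_i$ for all $i$. For each of these, apply the Lemma to the empirical distribution of the $y^i$. It gives $N(Gy)\le q(T_1(y),\dots,T_L(y))\le\kappa q(m)$. Since $G$ is linear and annihilates synchronized states,

$$N(Gz)\le\kappa N(z).\tag{10}$$

In either seminorm, one step of Eq. (7) therefore expands by at most $(|1-a|+\kappa r)\|J(n)\|$. This proves (a) and (c) with $h=\chi$.

For scalar coupling, $z^i(n)=J(n-1)\cdots J(0)\,w^i(n)$, where $w$ obeys Eq. (7) with $J=I$. This replaces $\chi$ by $h_{max}$. The $M$ components of $w$ then evolve separately, and Eq. (10) with $M=1$ gives (b).

*Proof of the Lemma for $M\ge3$.* It was shown in [15] that $E|X-Y|\le c_M(E|X|^2)^{1/2}$. Like that result, our proof rests on comparison with the uniform probability measure $\sigma$ on the unit sphere. The additional task is to control $\operatorname{Var}T$.

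Write $c=c_M$, and let $U(\rho)=\int|x-y|\,d\sigma(y)$ for $|x|=\rho$. The function $U$ is $C^1$, convex and nondecreasing, with $U(1)=c$. The identity $|\rho\theta-\omega|=|\theta-\rho\omega|$ for unit vectors gives $U(\rho)=\rho U(1/\rho)$, and hence $U'(1)=c/2$.

By the divergence theorem, $U'(\rho)/\rho$ is $(M-1)/M$ times the average of $\int|x-y|^{-1}d\sigma(y)$ over the ball $|x|\le\rho$. The averaged function is superharmonic for $M\ge3$, so $U'(\rho)/\rho$ is nonincreasing. Thus $U$ is a concave function of $\rho^2$, and it lies below its tangent at $\rho^2=1$:

$$\varepsilon(\rho):=\tfrac c4(3+\rho^2)-U(\rho)\ge0 .$$

Applying this at $1/\rho$ gives $U(\rho)\le\frac c4(3\rho+1/\rho)$. Together with convexity and monotonicity, this yields

$$
\begin{aligned}
&0\le c-U\le\tfrac c2(1-\rho) &&(\rho\le1),\\
&0\le U-c\le\tfrac c4(\rho-1)(3-t),\quad \varepsilon\ge\tfrac c4(\rho-1)^2(1-t) &&(\rho\ge1,\ t=1/\rho).
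\end{aligned}\tag{11}
$$

It follows that, for $0\le v\le1/7$ and all $\rho\ge0$,

$$\tfrac{32}{9}\,(U-c)^2\le c^2\left(1-\tfrac v4\right)(\rho-1)^2+c\,(4+v)\,\varepsilon .\tag{12}$$

For $\rho\le1$ this needs only $\frac89\le1-\frac v4$. For $\rho>1$ it needs

$$\tfrac29(3-t)^2\le1-\tfrac v4+\left(1+\tfrac v4\right)(1-t).$$

This holds at $t=0$ and $t=1$, and hence between them by convexity.

The case $X=0$ is trivial, so we scale to $E|X|=1$. Put

$$v=\operatorname{Var}|X|,\qquad \xi=|EX|,\qquad \bar T=E\,T(X),\qquad W=\operatorname{Var}T(X).$$

Suppose that Eq. (9) fails, that is,

$$\bar T^2+2W>c^2(1+2v).\tag{13}$$

Let $H=|X-Y|-T(X)-T(Y)+\bar T$ and $D=EH^2$. (This $D$ is the squared distance variance of [16].) The variables $1$, $T(X)-\bar T$, $T(Y)-\bar T$ and $H$ are orthogonal, so

$$\bar T^2+2W+D=E|X-Y|^2=2(1+v-\xi^2).$$

Equation (13) now gives

$$D+2\xi^2+2(c^2-1)v<2-c^2\le\tfrac29 .$$

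In particular $v<1/7$. Also, by the Cauchy–Schwarz inequality,

$$\tfrac{32}7\sqrt D+\xi\le\left[\left(\tfrac{32}7\right)^2+\tfrac12\right]^{1/2}\left(\tfrac29\right)^{1/2}<\tfrac73 .$$

Since $\bar T\ge E|X-EX|\ge1-\xi$ and $c\ge4/3$, we obtain

$$\tfrac{32}{7}\sqrt D\le c+\bar T.\tag{14}$$

Let $\nu$ be the law of $X$, and let $\mathcal I(\tau,\tau')=\iint|x-y|\,d\tau(x)\,d\tau'(y)$. The form $-\mathcal I$ is positive semidefinite on compactly supported signed measures of total mass zero [17]. Hence

$$\mathcal E:=-\mathcal I(\nu-\sigma,\nu-\sigma)=2EU-c-\bar T\ge0,$$

where $U$ and $\varepsilon$ are evaluated at $|X|$ inside expectations.

Put $\phi(x)=T(x)-U(|x|)$ and $\eta=\phi-E\phi(X)$. The measure $\eta\nu$ has mass zero, and $\operatorname{Var}\phi=\mathcal I(\eta\nu,\nu-\sigma)$. Two applications of the Cauchy–Schwarz inequality give

$$(\operatorname{Var}\phi)^2\le-\mathcal I(\eta\nu,\eta\nu)\,\mathcal E=-E[\eta(X)\eta(Y)H]\,\mathcal E\le\operatorname{Var}\phi\;\sqrt D\;\mathcal E .$$

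So $\operatorname{Var}\phi\le\sqrt D\,\mathcal E$. Using $T=U+\phi$, the inequality $(x+y)^2\le\frac{16}9x^2+\frac{16}7y^2$, and Eqs. (12) and (14), we find

$$
\begin{aligned}
2W&\le\tfrac{32}9E(U-c)^2+\tfrac{32}7\sqrt D\,\mathcal E\\
&\le c^2v\left(1-\tfrac v4\right)+c(4+v)E\varepsilon+(c+\bar T)\,\mathcal E .
\end{aligned}\tag{15}
$$

Finally, put $\Theta_0=c(1+v/2)$ and $\Theta=2EU-c$. Then $\Theta_0-\Theta=2E\varepsilon$ and $\Theta-\bar T=\mathcal E$. Jensen's inequality gives $\Theta\ge c$. Therefore

$$
\begin{aligned}
c^2(1+2v)-\Theta_0^2&=c^2v\left(1-\tfrac v4\right),\\
\Theta_0^2-\Theta^2&\ge c(4+v)E\varepsilon,\\
\Theta^2-\bar T^2&\ge(c+\bar T)\,\mathcal E .
\end{aligned}
$$

Adding these and comparing with Eq. (15) gives $2W\le c^2(1+2v)-\bar T^2$. This contradicts Eq. (13). ∎

*Proof of the Lemma for $M=1$.* Write $X=Q(S)$, with $S$ uniform on $[-1,1]$ and $Q$ nondecreasing. Put $F(s)=\int_{-1}^s(Q-EX)$, so that $F(\pm1)=0$. Below, integrals are over $[-1,1]$ and a bar denotes the mean over this interval.

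Splitting the integral for $T$ at $s$ gives $T(Q(s))=sF'(s)-F(s)$. After integration by parts, the left side of Eq. (9) becomes

$$\int s^2F'^2+2\int(F-\bar F)^2 .$$

Choose $w\in[-1,1]$ with $Q\le0$ to its left and $Q\ge0$ to its right. Then

$$E|X|=-F(w)-wEX,\qquad 2EX^2=\int F'^2+2(EX)^2.$$

By the Cauchy–Schwarz inequality, the expression in braces in Eq. (9) satisfies

$$2EX^2-(E|X|)^2\ge\int F'^2-\frac{2}{2-w^2}F(w)^2 .$$

With $k^2=5/4$, it therefore suffices to show

$$F(w)^2\le\frac{2-w^2}{2k^2}\,\mathcal D(F,F),\qquad \mathcal D(F,F):=\int(k^2-s^2)F'^2-2\int(F-\bar F)^2 .\tag{16}$$

We may assume $|w|<1$. The form $\mathcal D$ is unchanged by adding constants. It is positive semidefinite because the first nonzero eigenvalue of the Legendre operator is $2$.

We construct its Green function. Let $\psi(s)=(s/k)\operatorname{artanh}(s/k)$, $\psi_1=\psi(1)$ and $\psi_w=\psi(w)$. Both $s$ and $\psi-1$ solve $((k^2-s^2)y')'+2y=0$. Also $(k^2-s^2)(s\psi'-\psi+1)=k^2$ and $\psi'(1)=4+\psi_1$. Define $\mathcal G$ by

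$$2k^2\mathcal G(s)=-\operatorname{sgn}(s-w)\left[w(\psi(s)-1)-(\psi_w-1)s\right]+w(\psi_1-1)s-\frac{4+\psi_w}{4+\psi_1}(\psi(s)-1).$$

Substitution gives

$$-((k^2-s^2)\mathcal G')'-2\mathcal G=\delta(s-w),\qquad\mathcal G(1)=\mathcal G(-1),\qquad\mathcal G'(1)-\mathcal G'(-1)=-4 .$$

Integrating the first equation shows that $\int\mathcal G=0$. Hence $\mathcal D(\mathcal G,F)=F(w)$ whenever $F(\pm1)=0$. In particular $\mathcal D(\mathcal G,\mathcal G)=\mathcal G(w)-\mathcal G(1)$, which gives

$$2k^2\,\mathcal D(\mathcal G,\mathcal G)-(2-w^2)=\frac{\psi_1(4+\psi_1)w^2+3\psi_1-4-8\psi_w-\psi_w^2}{4+\psi_1}.$$

Now $\psi_1=\frac2{\sqrt5}\ln(2+\sqrt5)<1.3$ and $\psi_w\ge0.8\,w^2$. The numerator is thus at most $-0.1+0.49w^2-0.64w^4$, which is negative for all $w$. The Cauchy–Schwarz inequality for $\mathcal D$ now yields Eq. (16). ∎

We turn to the optimality statements. Let $M\ge2$ and $0<\kappa<c_M$. For all large $L$ there are unit vectors $\theta^1,\dots,\theta^L$ with $T_i(\theta)>\kappa$ for every $i$. To obtain them, let the empirical measures converge to $\sigma$. Their potentials are $1$-Lipschitz, so they converge uniformly to $c_M$ on the sphere.

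Let $O_{ij}$ be a reflection, or the identity, that turns $\theta^i-\theta^j$ into the direction of $\theta^i$. Set $R_{ij}=\kappa\,O_{ij}/T_i(\theta)$. These are constant symmetric matrices of norm at most $1$, although $R_{ij}\ne R_{ji}$ in general. By construction,

$$G\theta=\kappa\theta .\tag{17}$$

Let $f$ be the Bernoulli map $x\mapsto e^hx\bmod1$ in each component, so that $J=e^hI$. If $a>1$, reverse the sign of all $R_{ij}$. Equation (7) then gives $\mu_{max}\ge h+\ln(|1-a|+\kappa r)$. Since $\kappa<c_M$ was arbitrary, the claim follows.

For scalar coupling take $a=1$ and $L\ge5$. Put $g=(L-4)/(L\kappa_L)$, so that $L\kappa_L=(L+2)g+4$. The real configuration $w=(1+g,\,1,\,0,\dots,0,\,-g)$ has

$$L\,(T_1,\dots,T_L)=(Lg+L-2,\ 2g+L-2,\ 2g+2,\ \dots,\ 2g+2,\ Lg+2).$$

Choose $R_{ij}=\operatorname{sgn}(w_i-w_j)$ for $i=1,L$, and $R_{ij}=-\operatorname{sgn}(w_i-w_j)$ for the other $i$. Then

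$$Gw\equiv\kappa_L\,(1+g,\,-g,\,0,\dots,0,\,1).$$

This is $\kappa_Lw$ with nodes $2$ and $L$ exchanged. Alternating this coupling with its exchanged version gives $\mu_{max}\ge h_{max}+\ln(\kappa_Lr)$ for every $f$. This completes the proof of Theorem 1.

The value $\kappa_7=(2+\sqrt{31})/7>1.081$ is within 4% of the upper bound $\sqrt5/2$. For $L\le4$, scalar coupling allows $\kappa=1$. In that case $T_i+T_j\le\max w-\min w$ for all $i\ne j$, so $G$ does not increase the diameter. Thus the interval of [6] survives arbitrary time-dependent asymmetry exactly when $L\le4$.

As a small matrix example, take $M=3$, $a=1$ and $L=6$, with the $\theta^i$ at the vertices of an octahedron. Equation (17) then holds with $\kappa=(1+2\sqrt2)/3>1.276$. Six Bernoulli maps can therefore lose synchrony at $r=0.8\,e^{-h}$. Networks of every size remain stable for $r<0.75\,e^{-h}$.

The rate $\chi$ is the appropriate one for matrix coupling. For any $f$, take $a=1$ and let all $R_{ij}(n)$ equal one orthogonal matrix that turns the perturbation into the most expanded direction of $J(n+1)$. This gives $\mu_{max}=\chi+\ln r$.

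The proof also gives a global result. If $f$ is Lipschitz on $\mathbb R^M$ with constant $K$, replacing $(m,p)$ by $(Km,f(p))$ in Eq. (8) shows that $N(f(x))\le KN(x)$. For $M\ge3$, every solution of Eq. (1) therefore synchronizes if $K(|1-a|+c_Mr)<1$. This covers nonlinear coupling functions with $|\Phi_{ij}(y)-ay|\le r|y|$, since along a solution each acts as an admissible matrix.

Nearest neighbor coupling also has an exact bound. More generally, replace $\frac1L\sum_{j\ne i}$ in Eq. (1) by the sum over neighbors in a connected undirected graph of maximal degree $d$. Let $\lambda_k$ run over the nonzero Laplacian eigenvalues of the graph. Then

$$\mu_{max}\le\chi+\ln\Lambda,\qquad\Lambda=\max_k\left(|1-a\lambda_k|+r\sqrt{2d\lambda_k}\right).\tag{18}$$

This follows from a small-gain argument (compare [14,18]). Put $y=Jz$ and $\gamma_k=|1-a\lambda_k|$, and let hats denote coefficients in an orthonormal Laplacian eigenbasis. The mismatch term $u^i=\sum_{j\sim i}(A_{ij}-aI)(y^j-y^i)$ satisfies

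$$\sum_i|u^i|^2\le2dr^2\sum_k\lambda_k|\hat y_k|^2\le\sum_k(\Lambda-\gamma_k)^2|\hat y_k|^2 .$$

Let $V(z)=\sum_k(\Lambda-\gamma_k)|\hat z_k|^2$. By the Cauchy–Schwarz inequality,

$$(\Lambda-\gamma_k)\left(\gamma_k|\hat y_k|+|\hat u_k|\right)^2\le\Lambda\left[\gamma_k(\Lambda-\gamma_k)|\hat y_k|^2+|\hat u_k|^2\right].$$

Summing over $k$ gives $V(z(n+1))\le\Lambda^2V(y)\le\Lambda^2\|J\|^2V(z(n))$, which proves Eq. (18).

On a ring with $L\ge3$ we have $d=2$ and $\lambda_k=4\sin^2(\pi k/L)$. For $M\ge2$, let $\theta^j$ be the planar unit vector at angle $2\pi kj/L$, and take $A_{ij}=aI\mp rO_{ij}$. Since $|\theta^j-\theta^{j\pm1}|=\sqrt{\lambda_k}$, the coupling multiplies $\theta$ by $1-a\lambda_k\pm2r\sqrt{\lambda_k}$. So the Bernoulli map attains Eq. (18) for every ring size.

It remains to prove Theorem 2. With $B_{ij}=bI-rR_{ij}$, the linearization of Eq. (2) is

$$\dot z\equiv\left[J-Lb+LrG\right]z .\tag{19}$$

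Let $\ell(t)$ be the largest eigenvalue of $(J+J^T)/2$. As $\Delta\downarrow0$,

$$\|(1-\Delta Lb)I+\Delta J\|=1+\Delta(\ell-Lb)+O(\Delta^2).$$

The function $N(z(t))$ is locally Lipschitz. Equation (10) and the triangle inequality therefore give, for almost every $t$,

$$\frac{d}{dt}N(z)\le\left[\ell(t)-L(b-c_Mr)\right]N(z).$$

Integration proves Eq. (6) with $h=\chi$. For reciprocal coupling we use the quadratic seminorm instead. For scalar coupling we first factor out the fundamental matrix of $J$, which gives $h=h_{max}$.

Now let $b<c_Mr$, and choose $\kappa$ with $b/r<\kappa<c_M$. Fix one network satisfying Eq. (17). Replace each of its nodes by the same number of copies, with $R_{ij}=0$ between copies of one node, to obtain $L$ nodes in all. Perturbations that are equal on copies form an invariant subspace. On it, modulo synchronized states, Eq. (19) reads

$$\dot z=(J+LZ)z,\qquad Z=rG-b .$$

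The matrix $Z$ does not depend on $L$, and it has the eigenvalue $r\kappa-b>0$ with eigenvector $\theta$.

Choose $\zeta\in(0,r\kappa-b)$ that is not the real part of any eigenvalue of $Z$. A real matrix $C$ with no eigenvalue on the imaginary axis admits a symmetric $P$ with $PC+C^TP\succeq I$ [19]. Apply this to $C=Z-\zeta$. Evaluating on $\theta$ shows that $\theta^TP\theta>0$. Moreover,

$$\frac d{dt}\,z^TPz\ge2L\zeta\,z^TPz+\left(L-2\|P\|\sup\|J\|\right)|z|^2 .$$

For large $L$, the solution starting at $\theta$ therefore gives $\mu_{max}\ge L\zeta>0$. This completes the proof of Theorem 2.

In particular, let each $B_{ij}(t)$ be a symmetric matrix with eigenvalues in $[\alpha,\beta]$, where $0<\alpha<\beta$, with no relation between $B_{ij}$ and $B_{ji}$. Take $b=(\alpha+\beta)/2$ and $r=(\beta-\alpha)/2$. For every $f$ in dimension $M\ge3$, all sufficiently large networks of this kind are stable if

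$$\frac\beta\alpha<\frac{c_M+1}{c_M-1},\tag{20}$$

and arbitrarily large unstable ones exist if the inequality is reversed. The threshold is exactly $7$ for $M=3$, and tends to $3+2\sqrt2$ as $M\to\infty$. For complete graphs this gives a quantitative answer to the question raised in [12].

## III. Conclusions

We have obtained bounds on individual links that guarantee stable synchronized chaos when the couplings are nonreciprocal, time dependent and matrix valued. They contain the bounds of [6]. For $M\ge3$, which includes all chaotic autonomous flows, the constant $c_M$ is the best one valid for all network sizes. For ODEs the resulting threshold applies to every vector field with bounded Jacobian along the orbit. For maps the bound is optimal over the class of maps with a given $\chi$, and on rings we have an optimal bound for each size.

Two constants remain undetermined. The optimal $\kappa$ lies in $[4/\pi,4/3]$ for $M=2$, and in $[(2+\sqrt{31})/7,\sqrt5/2]$ for scalar coupling of maps. Our bounds also give no stability when a link leaves some component entirely uncoupled.

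The argument had three steps. We first bounded the effect of the mismatch on each node by its mean distance from the other nodes, which removed any need to diagonalize the network. We then measured the distance from synchrony by a seminorm that gives extra weight to the spread of the nodes' distances from a center. Finally, comparison with the uniform measure on a sphere gave the bound in this seminorm, and the same configuration supplied the networks that show it to be sharp.
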